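\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Bset}{\mathbb{B}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\Ctail}{\mathcal{C}^{\mathrm{tail}}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Noncommutative independence from braidability]
{Noncommutative independence from braidability:\\ a short proof}
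\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L53; Secondary 20F36, 60G09}
\keywords{Braidability, spreadability, noncommutative de Finetti theorem,
partial shifts, mean ergodic theorem}

\begin{abstract}
Gohm and K\"ostler placed braidability between exchangeability and
spreadability. They concluded from K\"ostler's noncommutative de Finetti
theorem that a braidable sequence is fully independent over its tail algebra.
We give a short proof of this whole chain of implications, the de Finetti
theorem included. The $k$-th and $(k+1)$-st partial shifts agree on everything
that does not involve the $k$-th random variable, and hence so do their mean
ergodic projections. Independence for arbitrarily interlaced index sets then
follows by telescoping.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and main result}

Artin's braid group $\Bset_\infty$ has generators $\sigma_1,\sigma_2,\ldots$
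and defining relations
\begin{align}
\sigma_i\sigma_{i+1}\sigma_i&=\sigma_{i+1}\sigma_i\sigma_{i+1}
  &&(i\ge1), \tag{B1}\label{B1}\\
\sigma_i\sigma_j&=\sigma_j\sigma_i
  &&(|i-j|\ge2). \tag{B2}\label{B2}
\end{align}
Gohm and K\"ostler \cite{GK09} discovered that its actions on noncommutative
probability spaces produce conditional independence, just as actions of the
symmetric group $\Sset_\infty$ do in de Finetti's theorem. Our aim is a short
proof of their result which uses only the textbook facts listed in
Appendix~\ref{sec:appendix}.

We keep their setting. A \emph{probability space} $(\cA,\varphi)$ is a von
Neumann algebra with separable predual, equipped with a faithful normal state.
Its state-preserving automorphisms form the group $\Aut(\cA,\varphi)$. A von
Neumann subalgebra is \emph{$\varphi$-conditioned} if it is the range of a
$\varphi$-preserving conditional expectation. A \emph{random sequence} $\scrI$
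consists of state-preserving injective $*$-homomorphisms
\[
\iota_n\colon(\cC_0,\varphi_0)\to(\cA,\varphi),\qquad n\in\Nset_0,
\]
between two probability spaces, each with $\varphi$-conditioned range. For
$I\subset\Nset_0$ put
\[
\cC_I:=\bigvee_{i\in I}\iota_i(\cC_0),\qquad
\cC:=\cC_{\Nset_0},\qquad
\Ctail:=\bigcap_{n\ge0}\cC_{[n,\infty)}.
\]
These algebras are $\varphi$-conditioned by (A2), and $E$ denotes the
conditional expectation onto $\Ctail$. One calls $\scrI$ \emph{full
$\Ctail$-independent} if
\begin{equation}\label{eq:independence}
E(xy)=E(x)E(y)\qquad
\text{for all } x\in\cC_I\vee\Ctail,\ y\in\cC_J\vee\Ctail
\end{equation}
whenever $I\cap J=\emptyset$. For \emph{order $\Ctail$-independence} this is
required only when one of the two sets lies entirely to the left of the other.

Let us say that a map $f\colon\Nset_0\to\Nset_0$ \emph{preserves moments} if
\[
\varphi\big(\iota_{f(i_1)}(a_1)\cdots\iota_{f(i_r)}(a_r)\big)
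=\varphi\big(\iota_{i_1}(a_1)\cdots\iota_{i_r}(a_r)\big)
\]
for all $r\ge1$, $i_1,\ldots,i_r\in\Nset_0$ and $a_1,\ldots,a_r\in\cC_0$. The
sequence $\scrI$ is \emph{exchangeable} if all finite permutations preserve
moments, \emph{spreadable} if all strictly increasing maps do, and
\emph{stationary} if $n\mapsto n+1$ does.

\begin{Definition}[\cite{GK09}]\label{def:braidable}
The sequence $\scrI$ is \emph{braidable} if some group homomorphism
$\rho\colon\Bset_\infty\to\Aut(\cA,\varphi)$ satisfies
\begin{align}
\rho(\sigma_n\cdots\sigma_2\sigma_1)\,\iota_0&=\iota_n
  &&(n\ge1),\tag{PR}\label{PR}\\
\rho(\sigma_n)\,\iota_0&=\iota_0
  &&(n\ge2).\tag{L}\label{L}
\end{align}
\end{Definition}

\begin{Theorem}[{\cite[Theorem 0.2]{GK09}}]\label{thm:main}
Each of the following properties of a random sequence $\scrI$ implies the next:
\begin{enumerate}
\item[(a)] exchangeability;
\item[(b)] braidability;
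\item[(c)] spreadability;
\item[(d)] stationarity and full $\Ctail$-independence;
\item[(d$_{\mathrm o}$)] stationarity and order $\Ctail$-independence.
\end{enumerate}
In \textup{(a)}$\Rightarrow$\textup{(b)} the braid group is understood to act
on the algebra $\cC$ generated by the sequence. The other implications hold for
any ambient algebra $\cA$.
\end{Theorem}

The same convention for (a)$\Rightarrow$(b) is implicit in \cite{GK09}, where
this implication is derived from a theorem assuming $\cA=\cC$.
Remark~\ref{rem:minimal} shows that it cannot be dropped.

The substantial implication is (c)$\Rightarrow$(d), which \cite{GK09} quotes
from K\"ostler \cite{Koe10}. The obstacle is that $I$ and $J$ may interlace,
while spreadability never lets one index pass another. K\"ostler first proves
order independence \cite[Section 7]{Koe10}. He then treats interlaced sets by a
refined ergodic theorem for long alternating products of Ces\`aro means and
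powers of partial shifts \cite[Section 8]{Koe10}. A separate theorem serves to
adjoin the tail algebra to $\cC_I$ and $\cC_J$ \cite[Section 4]{Koe10}.

We need none of these three steps, and we use the partial shifts only as
isometries of a Hilbert space. Let $P_k$ project onto the vectors fixed by the
$k$-th partial shift. The $P_k$ increase from $P_0$, which implements $E$, to
the identity. The increment $P_{k+1}-P_k$ annihilates everything that does not
involve the index $k$. If $I$ and $J$ are disjoint, every increment therefore
annihilates one of the two factors in \eqref{eq:independence}. It plays no role
how $I$ and $J$ interlace or whether they are finite. Tail elements are covered
automatically, since they avoid each given index.

The tools come from earlier work. The mean ergodic theorem is a standard route
to the classical de Finetti theorem \cite[Section 1.1]{Kal05}, and Hutchcroft,
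Monod and Tamuz apply it to the classical partial shifts in
\cite[Section 6]{HMT25}. Noncommutative partial shifts and their fixed point
algebras appear in \cite{Koe10}, and the resulting towers are studied further in
\cite{KKW23}. Closest to our argument is the paper of Evans, Gohm and K\"ostler
on partial shifts of Hilbert spaces \cite[Section 2]{EGK26}. It contains the
monotonicity of the $P_k$, as well as an intertwining relation of which
\eqref{eq:agree} below is a special case; see Remark~\ref{rem:credit}. Our
contribution is the observation that this case alone yields full independence
by telescoping. In a different direction, Del Vecchio and Rossi
\cite[Theorem 6.3]{DR26} extend K\"ostler's theorem to non-faithful states by
means of a bilateral extension of the process. We stay with the faithful states
of \cite{GK09}.

Section~\ref{sec:shifts} proves (c)$\Rightarrow$(d). Section~\ref{sec:braids}
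proves the two elementary implications involving braids and so completes the
proof of Theorem~\ref{thm:main}. There we condense computations from
\cite{GK09} and \cite{EGK17} and claim no new idea. Section~\ref{sec:bernoulli}
is a supplement which recovers the Bernoulli shifts of
\cite[Theorem 0.3]{GK09}.

\section{Partial shifts and conditional independence}\label{sec:shifts}

We begin with the Hilbert space argument.

\begin{Lemma}\label{lem:key}
Let $V_0,V_1,\ldots$ be isometries of a Hilbert space $\cH$ with
$V_{k+1}V_k=V_k^2$ for all $k$. Let $P_k$ be the orthogonal projection onto the
fixed vectors of $V_k$, and suppose that $\bigcup_kP_k\cH$ is dense in $\cH$.
If for every $k$ at least one of the vectors $\xi,\eta\in\cH$ lies in $V_k\cH$,
then
\[
\langle\xi,\eta\rangle=\langle\xi,P_0\eta\rangle .
\]
\end{Lemma}

\begin{proof}
The operators $V_{k+1}$ and $V_k$ agree on the $V_k$-invariant subspace
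$V_k\cH$. Hence all their powers agree there, and the mean ergodic theorem (A3)
gives
\begin{equation}\label{eq:agree}
P_{k+1}=P_k\quad\text{on } V_k\cH .
\end{equation}
Since $P_k\cH\subset V_k\cH$, it follows that $P_{k+1}P_k=P_k$. So the $P_k$
increase, and by density they converge strongly to the identity. By
\eqref{eq:agree} the selfadjoint operator $P_{k+1}-P_k$ annihilates $\xi$ or
$\eta$. Thus $\langle\xi,P_k\eta\rangle$ does not depend on $k$, and it remains
to let $k\to\infty$.
\end{proof}

\begin{Notation}\label{not:isometries}
Given a random sequence, let $\cC$ act on the GNS space $\cH$ of
$\varphi|_\cC$, with cyclic vector $\Omega$ and
$\langle x\Omega,y\Omega\rangle=\varphi(x^*y)$. By (A1), the subspace
$\cH_I:=\overline{\cC_I\Omega}$ is the closed linear span of the vectors
$\iota_{i_1}(a_1)\cdots\iota_{i_r}(a_r)\Omega$ with $r\ge0$ and all indices in
$I$. The inner product of two such vectors is a moment. Therefore, if $f$
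preserves moments,
\[
V_f\,\iota_{i_1}(a_1)\cdots\iota_{i_r}(a_r)\Omega
:=\iota_{f(i_1)}(a_1)\cdots\iota_{f(i_r)}(a_r)\Omega
\]
defines an isometry of $\cH$ with range $\cH_{f(\Nset_0)}$. For two such maps
we have $V_fV_g=V_{f\circ g}$. The \emph{partial shift} $\theta_k$ is the
increasing bijection from $\Nset_0$ onto $\Nset_0\setminus\{k\}$:
\[
\theta_k(m):=\begin{cases} m&\text{if } m<k,\\ m+1&\text{if } m\ge k.\end{cases}
\]
\end{Notation}

\begin{Theorem}[\cite{Koe10}]\label{thm:definetti}
Spreadability implies stationarity and full $\Ctail$-independence.
\end{Theorem}

\begin{proof}
Stationarity is a special case of spreadability. Put $V_k:=V_{\theta_k}$. The
maps $\theta_{k+1}$ and $\theta_k$ differ only at $k$, which is not a value of
$\theta_k$. Hence $V_{k+1}V_k=V_k^2$. Also $V_k$ fixes $\cH_{[0,k)}$ pointwise,
and these subspaces have dense union. So Lemma~\ref{lem:key} applies. Because
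$\Ctail\subset\cC_{\Nset_0\setminus\{k\}}$ for every $k$, we have
\begin{equation}\label{eq:support}
(\cC_I\vee\Ctail)\,\Omega\subset\cH_{\Nset_0\setminus\{k\}}=V_k\cH
\qquad\text{whenever } k\notin I .
\end{equation}

We first identify $P_0$. For $t\in\Ctail$ the vector $\eta=t\Omega$ lies in
every $V_k\cH$, so the lemma, with $\xi$ arbitrary, gives
$P_0t\Omega=t\Omega$. Next let $y\in\cC$, and let $y_n$ be its conditional
expectation onto $\cC_{[n,\infty)}$. Then $(y-y_n)\Omega$ is orthogonal to
$\cH_{[n,\infty)}=V_0^n\cH\supset P_0\cH$, whence $P_0y\Omega=P_0y_n\Omega$.
The bounded sequence $(y_n)$ has a weak* cluster point $t$, which lies in every
$\cC_{[n,\infty)}$ and so in $\Ctail$. We obtain
$P_0y\Omega=P_0t\Omega=t\Omega$. Thus $P_0$ has range
$\overline{\Ctail\Omega}$, and (A2) gives
\[
P_0y\Omega=E(y)\Omega\qquad(y\in\cC).
\]

Now let $I\cap J=\emptyset$, $x\in\cC_I\vee\Ctail$, $y\in\cC_J\vee\Ctail$ and
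$t\in\Ctail$. Each $k$ lies outside $I$ or outside $J$. By \eqref{eq:support}
the lemma applies to $\xi=(tx)^*\Omega$ and $\eta=y\Omega$, and it yields the
middle equality in
\[
\varphi\big(tE(xy)\big)=\varphi(txy)=\varphi\big(txE(y)\big)
=\varphi\big(tE(x)E(y)\big).
\]
Taking $t=\big(E(xy)-E(x)E(y)\big)^*$ proves \eqref{eq:independence}, since
$\varphi$ is faithful.
\end{proof}

\begin{Remark}\label{rem:credit}
For classical i.i.d.\ variables, $P_k$ integrates out the variables with index
at least $k$. Then \eqref{eq:agree} is the familiar fact that a function which
does not depend on the $k$-th variable has vanishing $k$-th martingale
difference. For general partial shifts, Evans, Gohm and K\"ostler derive from
the mean ergodic theorem that, in our notation, $P_{k+1}V_i=V_iP_k$ for
$i\le k$ \cite[Section 2]{EGK26}. The case $i=k$ is equivalent to
\eqref{eq:agree}. They use these relations for a `toy de Finetti theorem',
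which describes how the partial shifts move the successive orthogonal
complements in a tower of Hilbert spaces.
\end{Remark}

\section{Random sequences and the braid group $\Bset_\infty$}\label{sec:braids}

The next proof combines \cite[Lemma 2.1]{GK09} with the realization of partial
shifts by braids from \cite[Section 3]{EGK17}. From now on we write
$s_n:=\rho(\sigma_n)$.

\begin{Theorem}[\cite{GK09}]\label{thm:braid-spread}
Braidability implies spreadability.
\end{Theorem}

\begin{proof}
For $m\ge0$ and $n\ge1$ we claim that
\begin{equation}\label{eq:moves}
s_{m+1}\iota_m=\iota_{m+1},\qquad\quad
s_n\iota_m=\iota_m\quad\text{if } n\notin\{m,m+1\}.
\end{equation}
The first identity follows from \eqref{PR}. For $n\ge m+2$ the second follows
from \eqref{PR}, \eqref{B2} and \eqref{L}. Using this and \eqref{B1}, we find
\[
s_n\iota_{n+1}=s_ns_{n+1}s_n\iota_{n-1}=s_{n+1}s_ns_{n+1}\iota_{n-1}
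=s_{n+1}s_n\iota_{n-1}=\iota_{n+1}.
\]
This is the case $m=n+1$. For $m>n+1$ apply $s_m\cdots s_{n+2}$, which commutes
with $s_n$, to both sides.

It follows from \eqref{eq:moves} that
\begin{equation}\label{eq:implement}
s_{k+1}s_{k+2}\cdots s_N\,\iota_m=\iota_{\theta_k(m)}\qquad(0\le k,m<N).
\end{equation}
Indeed, if $m<k$, every factor fixes $\iota_m$. If $m\ge k$, the factors to the
right of $s_{m+1}$ fix $\iota_m$, the factor $s_{m+1}$ turns it into
$\iota_{m+1}$, and the remaining factors fix $\iota_{m+1}$. As $N$ can be
arbitrarily large and the $s_n$ are $\varphi$-preserving automorphisms, each
$\theta_k$ preserves moments.

Finally, a strictly increasing map $f$ agrees on $\{0,\ldots,r\}$ with
$\theta_{k_p}\circ\cdots\circ\theta_{k_1}$, where $k_1<\cdots<k_p$ are the
numbers below $f(r)$ which $f$ omits. So $f$ preserves moments too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
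Theorems~\ref{thm:braid-spread} and~\ref{thm:definetti} give
(b)$\Rightarrow$(c)$\Rightarrow$(d), and (d)$\Rightarrow$(d$_{\mathrm o}$)
holds by definition. Assume (a). By Notation~\ref{not:isometries}, the map
$\pi\mapsto V_\pi$ is a unitary representation of $\Sset_\infty$ on $\cH$ with
$V_\pi\Omega=\Omega$ and $V_\pi\iota_m(a)=\iota_{\pi(m)}(a)V_\pi$. Hence
conjugation by $V_\pi$ is a state-preserving automorphism of $\cC$ which
carries $\iota_m$ to $\iota_{\pi(m)}$. The transpositions $\pi_n=(n-1,\,n)$
satisfy \eqref{B1} and \eqref{B2}, so
\[
\rho(\sigma_n)(x):=V_{\pi_n}\,x\,V_{\pi_n}^*\qquad(x\in\cC)
\]
defines an action of $\Bset_\infty$. It satisfies \eqref{PR} and \eqref{L}
because $\pi_n\cdots\pi_1(0)=n$, and $\pi_n(0)=0$ for $n\ge2$.
\end{proof}

\begin{Remark}\label{rem:minimal}
An exchangeable sequence need not admit such an action on a prescribed larger
algebra. Give $X=\{0,1\}^{\Nset_0}$ the fair coin tossing measure. Let
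$\cA\subset L^\infty(X;M_2(\Cset))$ consist of the functions which are scalar
almost everywhere on $\{\omega_0=1\}$, and let $\varphi$ be the integral of the
normalized trace. Then $\iota_n(a)(\omega):=a(\omega_n)1$, for functions
$a\colon\{0,1\}\to\Cset$, defines an exchangeable random sequence. Let $p_n$ be
the indicator of $\{\omega_n=1\}$. Every automorphism of $\cA$ fixes $p_0$,
because $p_0$ is the largest central projection $p$ for which $\cA p$ is
commutative. But \eqref{PR} would require $\rho(\sigma_1)(p_0)=p_1$.
\end{Remark}

\section{An application to Bernoulli shifts}\label{sec:bernoulli}

For completeness we deduce \cite[Theorem 0.3]{GK09}, together with the
description of the tail algebra in \cite[Theorem 2.5]{GK09}. Let
$\rho\colon\Bset_\infty\to\Aut(\cA,\varphi)$ be given, and put
\[
\cA^\rho_m:=\{x\in\cA: s_n(x)=x\text{ for all } n\ge m+2\}\quad(m\ge-1),
\qquad
\cA^\rho_\infty:=\bigvee_m\cA^\rho_m .
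\]
Thus $\cN:=\cA^\rho_{-1}$ is the fixed point algebra of $\rho(\Bset_\infty)$.
Each $\varphi$-conditioned subalgebra $\cC_0\subset\cA^\rho_0$, for instance
$\cA^\rho_0$ itself, determines the braidable sequence
$\iota_n:=s_n\cdots s_1|_{\cC_0}$, with $\iota_0$ the inclusion.

\begin{Corollary}[\cite{GK09}]
In this situation the following hold.
\begin{enumerate}
\item[(i)] $\Ctail\subset\cN$, with equality if $\cN\subset\cC_0$.
\item[(ii)] The pointwise strong limit $\alpha:=\lim_ns_1\cdots s_n$ exists on
$\cA^\rho_\infty$. It is a $\varphi$-preserving endomorphism of
$\cA^\rho_\infty$ with fixed point algebra $\cN$, and
$\alpha^n\iota_0=\iota_n$.
\item[(iii)] For $\cB_0:=\cC_0\vee\cN$, the sequence
$(\alpha^n|_{\cB_0})_{n\ge0}$ has tail algebra $\cN$ and is full
$\cN$-independent. In the terminology of \cite{GK09}, $\alpha$ restricts to a
full Bernoulli shift over $\cN$ with generator $\cB_0$.
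\end{enumerate}
\end{Corollary}

\begin{proof}
(i) By \eqref{eq:moves}, $s_n$ fixes $\cC_{[n+1,\infty)}\supset\Ctail$
pointwise. If $\cN\subset\cC_0$, then
$\cN=\iota_m(\cN)\subset\iota_m(\cC_0)$ for every $m$, so $\cN\subset\Ctail$.

(ii) For $x\in\cA^\rho_m$ the sequence $s_1\cdots s_n(x)$ is constant from
$n=m+1$ on, and its final value lies in $\cA^\rho_{m+1}$ by \eqref{B2}. The
maps $s_1\cdots s_n$ preserve the operator norm and the norm
$\|x\|_2=\varphi(x^*x)^{1/2}$. By approximation, the sequence is therefore
bounded and $\|\cdot\|_2$-Cauchy for every $x\in\cA^\rho_\infty$, and it
converges strongly by (A1). The limit $\alpha$ is a $\varphi$-preserving
$*$-homomorphism. So it is strongly continuous on bounded sets, and by
Kaplansky's density theorem it maps $\cA^\rho_\infty$ into itself. Formula
\eqref{eq:implement} with $k=0$ gives $\alpha\iota_m=\iota_{m+1}$.

Clearly $\alpha$ fixes $\cN$ pointwise. For the converse, note that $s_k$
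preserves $\cA^\rho_m$ for $m\ge k$, and hence preserves $\cA^\rho_\infty$. The
braid relations give $(s_1\cdots s_n)s_k=s_{k+1}(s_1\cdots s_n)$ for $n>k$, so
$\alpha s_k=s_{k+1}\alpha$. If $\alpha(x)=x$, it follows that
$\|s_k(x)-x\|_2$ does not depend on $k$. This number tends to zero as
$k\to\infty$, since $x$ can be approximated in $\|\cdot\|_2$ from
$\bigcup_m\cA^\rho_m$. Hence $x\in\cN$.

(iii) By (A2), $\cB_0$ is a $\varphi$-conditioned subalgebra of $\cA^\rho_0$.
Apply (i), (ii) and Theorem~\ref{thm:main} with $\cB_0$ in place of $\cC_0$.
\end{proof}

\appendix
\section{Operator algebraic background}\label{sec:appendix}

Let $\cM$ be a von Neumann algebra with a faithful normal state $\psi$. We have
used the following standard facts. For (A1) and (A2) see \cite{Tak}, and for
(A3) see \cite[Section 1.1]{Kre85}.

\begin{enumerate}
\item[(A1)] The GNS representation of $\psi$ is faithful and normal, and its
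cyclic vector $\Omega$ is separating. On closed balls of $\cM$ the norm
$\|x\|_2=\|x\Omega\|$ is complete and induces the strong operator topology. If
a unital $*$-subalgebra $\mathcal D$ generates the von Neumann subalgebra
$\cB$, then $\mathcal D\Omega$ is dense in $\cB\Omega$.

\item[(A2)] A von Neumann subalgebra $\cB$ is $\psi$-conditioned exactly when
it is invariant under the modular group of $\psi$
\cite[Theorem IX.4.2]{Tak}. Hence joins and intersections of
$\psi$-conditioned subalgebras are $\psi$-conditioned. So are fixed point
algebras of $\psi$-preserving automorphisms, as these commute with the modular
group. The conditional expectation $E_\cB$ is a contractive $\cB$-bimodule map,
and $E_\cB(x)\Omega$ is the orthogonal projection of $x\Omega$ onto
$\overline{\cB\Omega}$.

\item[(A3)] (Von Neumann's mean ergodic theorem.) For an isometry $V$ of a
Hilbert space, the means $\frac1N\sum_{n=0}^{N-1}V^n$ converge strongly to the
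orthogonal projection onto the fixed vectors of $V$.
\end{enumerate}

\end{document}
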